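\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\newcommand{\TP}{\mathrm{TP}}
\newcommand{\NTP}{\mathrm{NTP}}
\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\NSOP}{\mathrm{NSOP}}
\newcommand{\NIP}{\mathrm{NIP}}
\newcommand{\ATP}{\mathrm{ATP}}
\newcommand{\NATP}{\mathrm{NATP}}
\newcommand{\BTP}{\mathrm{BTP}}
\newcommand{\NBTP}{\mathrm{NBTP}}
\newcommand{\CTP}{\mathrm{CTP}}
\newcommand{\NCTP}{\mathrm{NCTP}}
\newcommand{\GCTP}{\mathrm{GCTP}}
\newcommand{\NGCTP}{\mathrm{NGCTP}}
\newcommand{\DLO}{\mathrm{DLO}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\Tf}{T_{\mathrm{tf}}}
\newcommand{\R}{\mathcal{R}}
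\newcommand{\D}{\mathcal{D}}
\newcommand{\monster}{\mathbb{M}}
\newcommand{\pa}{\mathsf{path}}
\newcommand{\co}{\mathsf{comb}}
\newcommand{\thr}{\mathsf{thread}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Av}{Av}
\newcommand{\ind}{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}

\title{A Tree Property for New Kim's Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
New Kim's Lemma is a common generalization of the Kim's Lemmas for $\NTP_2$ and $\NSOP_1$ theories. Kruckman and Ramsey, who introduced it, proved it for theories without the bizarre tree property ($\BTP$) and asked for a syntactic characterization. We give one: New Kim's Lemma holds if and only if no formula has the \emph{grafted comb tree property}. This strictly extends their theorem, since $\BTP$ turns out to be the conjunction of $\TP_2$ and $\SOP_1$. We also exhibit a theory without the antichain tree property in which New Kim's Lemma fails, although it holds for every formula in one free variable.
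\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The classes of theories with a well-developed notion of independence tend to have two descriptions. One is syntactic and forbids a configuration of consistent and inconsistent instances of a formula. The other is a form of Kim's Lemma, which says that dividing can be tested along any sufficiently generic sequence. The agreement of the two descriptions was established for simple theories by Kim~\cite{Kim98,Kim01}, for $\NTP_2$ theories by Chernikov and Kaplan~\cite{CK,Ch}, and for $\NSOP_1$ theories by Kaplan and Ramsey~\cite{KaR}.

Kruckman and Ramsey~\cite{KR} found a statement of the second kind which covers both $\NTP_2$ and $\NSOP_1$. Their \emph{New Kim's Lemma} says that a formula which Kim-divides over a model divides along Morley sequences for every Kim-strict invariant type. They proved that it holds in theories without the bizarre tree property \cite[Theorem 5.2]{KR}, and they singled out as the main open problem the search for a syntactic condition equivalent to it. Hanson~\cite{H1} obtained a necessary condition, the absence of the comb tree property ($\CTP$), which in turn rules out the antichain tree property ($\ATP$). Thus
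\[
\NBTP\ \Longrightarrow\ \text{New Kim's Lemma}\ \Longrightarrow\ \NCTP\ \Longrightarrow\ \NATP.
\]
To our knowledge, none of these implications was known to be either strict or reversible. See \cite{H2,AK26,JK} for recent accounts.

We solve this problem by introducing the \emph{grafted comb tree property} ($\GCTP$) and proving that a theory satisfies New Kim's Lemma if and only if it is $\NGCTP$ (Theorem~\ref{thm:main}). The definition reflects the exact strength of Kim-strictness. To build a comb tree from a type $p$, one needs a copy of the right subtree over which all the nodes of the left subtree realize $p$. Kim-strictness supplies less: it handles the nodes of the left subtree one generic sequence at a time. So we graft on a separate copy of the right subtree for each such sequence. The main point is that the resulting configuration still remembers enough to recover a Kim-strict type.

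In Section~\ref{sec:syntax}, we define $\GCTP$ and prove a partition lemma for its index trees. The characterization is proved in Section~\ref{sec:char}. In Section~\ref{sec:examples}, we show that it is a strict improvement on \cite[Theorem 5.2]{KR}. In fact, a theory is $\NBTP$ only if it is already $\NTP_2$ or $\NSOP_1$, so parametrized dense linear orders have $\BTP$ and satisfy New Kim's Lemma. We then give an $\NATP$ theory which has $\CTP$, but in which New Kim's Lemma holds for all formulas in one free variable. This answers \cite[Question 6.4]{KR} and \cite[Question 1.11]{H1} negatively. The classes are therefore arranged as follows:
\[
\NTP_2\cup\NSOP_1=\NBTP\ \subsetneq\ \text{New Kim's Lemma}=\NGCTP\ \subseteq\ \NCTP\ \subsetneq\ \NATP.
\]
We do not know whether the remaining inclusion is strict. We return to this in Section~\ref{sec:questions}.

Two lines of earlier work are especially close to ours.
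\begin{itemize}
\item In~\cite{H1,H2}, Hanson characterizes forms of Kim's Lemma for bi-invariant types by constructing heir-coheirs from combinatorial configurations. The construction in Section~\ref{sec:converse} is modeled on \cite[Proposition 1.5]{H1}. The new ingredient is a third coheir, whose Kim-strictness is certified by the heir-coheir and which need not itself be an heir.
\item Mutchnik's canonical coheirs~\cite{Mut} and Hanson's reliable coheirs \cite[Section 2]{H1}, both descended from the Broom Lemma of~\cite{CK}, are the source of Lemma~\ref{lem:reliable}. We include a short proof of the form we need.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We work in a monster model $\monster$ of a complete $L$-theory $T$, with no restriction on $|L|$. Sets and models are small, and $M$ always denotes a model. Numbered references to \cite{KR} and \cite{H1} are to the arXiv versions.

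\subsection{Tree properties}

A \emph{comb} in $2^{<\omega}$ is a sequence $(\eta_1,\dots,\eta_m)$ such that for each $i<m$ there is $\sigma$ with $\sigma\cat0\trianglelefteq\eta_i$ and $\sigma\cat1\trianglelefteq\eta_j$ for all $j>i$. These are the finite right-combs of~\cite{H1}. A sequence of nonempty nodes of $\omega^{<\omega}$ is \emph{left-leaning} if the term after $\eta\cat i$ always properly extends $\eta\cat j$ for some $j\leq i$. It is \emph{right-veering} if the term after $\eta\cat i$ always extends or equals $\eta\cat j$ for some $j>i$.

Given $\varphi(x;y)$ and a family $(a_w)$, we call a set or sequence of indices \emph{consistent} if the corresponding formulas $\varphi(x;a_w)$ are jointly consistent, and similarly for $k$-inconsistency.

\begin{defn}
The formula $\varphi(x;y)$ has:
\begin{enumerate}
\item $\TP_2$ if, for some $k$ and some array $(a_{i,j})_{i,j<\omega}$, the rows are $k$-inconsistent and every set with one entry from each row is consistent.
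\item $\SOP_2$ if, for some $(a_\eta)_{\eta\in2^{<\omega}}$, chains are consistent and incomparable pairs are inconsistent.
\item $\ATP$ \cite{AK} if, for some $(a_\eta)_{\eta\in2^{<\omega}}$, antichains are consistent and chains are $2$-inconsistent.
\item $k$-$\CTP$ \cite{Mut,H1} if, for some $(a_\eta)_{\eta\in2^{<\omega}}$, combs are consistent and chains are $k$-inconsistent.
\item $k$-$\BTP$ \cite{KR} if, for some family indexed by the nonempty nodes of $\omega^{<\omega}$, left-leaning sequences are consistent and right-veering sequences are $k$-inconsistent.
\end{enumerate}
A theory has one of these properties if some formula has it, for some $k$. The prefix $\mathrm{N}$ denotes the negation.
\end{defn}

Combs are antichains, so a formula with $\ATP$ has $2$-$\CTP$.

\begin{fact}\label{fact:trees}\leavevmode
\begin{enumerate}
\item $T$ has $\SOP_1$ if and only if it has $\SOP_2$ \cite{Mut}.
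\item If $T$ has $\ATP$, then some $\varphi(x;y)$ with $x$ a single variable has $\ATP$ \cite[Section 3.1]{AKL}.
\item If $T$ has $\BTP$, then it has $\TP_2$ and $\SOP_1$ \cite[Propositions 5.3 and 5.5]{KR}.
\end{enumerate}
\end{fact}

\subsection{Forking and dividing}

A \emph{coheir} over $M$ is a global type finitely satisfiable in $M$. Every ultrafilter $\D$ on $M^y$ gives a coheir $\Av(\D)=\{\chi(y):\chi(M)\in\D\}$. We use \emph{left extension} freely: if $s(y)$ is a coheir and $r(y,z)\in S(M)$ extends $s|_M$, then $s\cup r$ extends to a coheir.

Let $q$ be a global $M$-invariant type. We call $(a_1,\dots,a_m)$ a \emph{$q$-sequence} if $a_i\models q|_{Ma_{i+1}\dots a_m}$ for all $i$, that is, if its reverse begins a Morley sequence for $q$ over $M$. For $b\models q|_M$, we say $\varphi(x;b)$ \emph{divides along} $q$ if $\{\varphi(x;a_i):1\le i\leq m\}$ is inconsistent for some $q$-sequence. This depends only on the length $m$.

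A formula $\varphi(x;b)$ \emph{Kim-divides} over $M$ if it divides along some $M$-invariant extension of $\tp(b/M)$. It \emph{Kim-forks} over $M$ if it implies a finite disjunction of Kim-dividing formulas. We write $a\ind^K_Mb$ if no formula in $\tp(a/Mb)$ Kim-forks over $M$, and $a\ind^f_Mb$ for ordinary non-forking. If $\tp(a/Mb)$ has a global $M$-invariant extension, then $a\ind^f_Mb$, and hence $a\ind^K_Mb$.

\begin{defn}[\cite{KR}]
A global $M$-invariant type $p$ is \emph{Kim-strict} if $B\ind^K_Mb$ whenever $b\models p|_{MB}$, and \emph{strict} if the same holds with $\ind^f$. \emph{New Kim's Lemma holds for $\varphi(x;y)$} if, for all $M$ and $b$, whenever $\varphi(x;b)$ Kim-divides over $M$, it divides along every Kim-strict $M$-invariant extension of $\tp(b/M)$. The theory $T$ \emph{satisfies New Kim's Lemma} if this holds for every formula.
\end{defn}

A coheir $s$ over $M$ is an \emph{heir-coheir} if, for all $\psi(y;z)\in L(M)$, whenever $\psi(y;c)\in s$ for some $c$, this is so for some $c$ in $M$. In that case $\tp(B/Mb)$ is finitely satisfiable in $M$ for $b\models s|_{MB}$. So heir-coheirs are Kim-strict.

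\begin{fact}[{\cite[Proposition 3.8]{KR}}]\label{fact:fork}
If $T$ satisfies New Kim's Lemma, then every formula which Kim-forks over a model Kim-divides over it.
\end{fact}

\begin{fact}[\cite{CK}; see also {\cite[Chapter 5]{Simon}}]\label{fact:nip}
Suppose $T$ is $\NIP$. Over a model $M$, forking, dividing, and Kim-dividing coincide, and a dividing formula divides along every strict invariant extension of the type of its parameters. A global type does not fork over $M$ if and only if it is $M$-invariant.
\end{fact}

\subsection{Reliable coheirs}

In this subsection, we fix $M$. All coheirs are over $M$ and in finitely many variables.

\begin{lem}\label{lem:reliable}
There is a set $\R$ of coheirs with the following properties.
\begin{enumerate}
\item $\R$ is closed under restriction to subtuples of variables, and every type over $M$ in finitely many variables extends to a member of $\R$.
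\item Suppose $s\in\R$, $q$ is a coheir with $q|_M=s|_M$, and $n<\omega$. Then there is a tree $(b_\eta)_{\eta\in2^{\leq n}}$ in which every comb indexes an $s$-sequence and every increasing chain indexes a $q$-sequence.
\end{enumerate}
\end{lem}

\begin{proof}
Call a set $\R$ of coheirs a \emph{system} if it is closed under restriction and renaming of variables and, for each type $r$ over $M$, the set $\R(r)$ of members extending $r$ is nonempty and closed. The set of all coheirs is a system. By compactness and Zorn's Lemma, there is a minimal system $\R$. It satisfies (1).

For a coheir $u(y)$ extending $r\in S_y(M)$, let $r_u(y,y')=\tp(bb'/M)$, where $b\models r$ and $b'\models u|_{Mb}$. Say that $s\in\R(r)$ \emph{doubles} if, for every such $u$, some member of $\R(r_u)$ contains $s(y)\cup s(y')$. We claim that every member of $\R$ doubles. The members of $\R(r)$ which double form a closed set, and doubling passes to restrictions by left extension. So by minimality it suffices to show that some member of each $\R(r)$ doubles.

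Fix coheirs $u_0,\dots,u_{\ell-1}$ extending $r$ and a finite set $\Delta$ of $L(\monster)$-formulas in $y$. By compactness of $\R(r)\times\prod_u\R(r_u)$, it is enough to find $s\in\R(r)$ and $s_j\in\R(r_{u_j})$, for $j<\ell$, such that both restrictions of each $s_j$ agree with $s$ on $\Delta$.

Let $c=2^{|\Delta|}$. There is a tree $(d_\sigma)_{\sigma\in\ell^{\leq c}}$ of realizations of $r$ such that $d_\sigma\models u_j|_{Md_\tau}$ whenever $\sigma\cat j\trianglelefteq\tau$. Indeed, given such a tree of some height, we can place a copy of it above a new root for each $j$, so that the root realizes $u_j$ over the $j$th copy. Extend the type of this tree over $M$ to a member $s^*$ of $\R$. Color each node $\sigma$ by the $\Delta$-type of the restriction of $s^*$ to the $\sigma$th tuple of variables.

There is a node $\sigma$ such that, for every $j<\ell$, some $\tau_j\trianglerighteq\sigma\cat j$ has the same color as $\sigma$. Otherwise, starting at the root and always moving into a cone which omits the current color, we would meet $c+1$ different colors. The restrictions of $s^*$ to $\sigma$ and to the pairs $(\tau_j,\sigma)$ are the required $s$ and $s_j$. This proves the claim.

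For (2), we construct a finite tuple $B_n$ of realizations of $s|_M$ containing a tree as required, together with $s_n\in\R(\tp(B_n/M))$ whose restriction to each entry of $B_n$ is $s$. The case $n=0$ is immediate. Given $B_n$, let $B'\models s_n|_{MB_n}$ and $C=B_nB'$. Since $s_n$ doubles, some member of $\R(\tp(C/M))$ restricts to $s$ on each entry. By left extension, there is a coheir $u\supseteq\tp(C/M)$ which restricts to $q$ on the first entry. Let $C'\models u|_{MC}$ and $B_{n+1}=CC'$. Doubling again gives $s_{n+1}$. The new tree has the first entry of $C'$ at its root, the tree in $B'$ above $\langle0\rangle$, and the tree in $B_n$ above $\langle1\rangle$.
\end{proof}

Fix such a set $\R$. An \emph{$\R$-sequence} is a sequence $(a_1,\dots,a_m)$ of tuples with the same type over $M$ such that $a_i\models s_i|_{Ma_{i+1}\dots a_m}$ for some $s_1,\dots,s_m\in\R$. The $s_i$ may differ, so an $\R$-sequence need not be indiscernible.

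\begin{lem}\label{lem:mixed}
Suppose $T$ is $\NCTP$, $\theta(x;y)\in L(M)$, and $\theta(x;b)$ does not Kim-divide over $M$. If $(a_1,\dots,a_m)$ is an $\R$-sequence in $\tp(b/M)$, then $\{\theta(x;a_i):1\le i\leq m\}$ is consistent.
\end{lem}

\begin{proof}
Let $s_1,\dots,s_m$ be as in the definition. For $j<m$ and a coheir $u\supseteq\tp(b/M)$, consider the following statement.
\begin{quote}
$(*)_{j,u}$: If $\overline d$ is a $u$-sequence and $c_i\models s_i|_{Mc_{i+1}\dots c_j\overline d}$ for $1\leq i\leq j$, then the instances of $\theta$ at the entries of $\overline c\,\overline d$ are jointly consistent.
\end{quote}
By invariance, $\tp(\overline c\,\overline d/M)$ is determined by $j$, $u$, and the length of $\overline d$. We prove $(*)_{j,u}$ for all $u$ by induction on $j$. The lemma is then a case of $(*)_{m-1,s_m}$.

For $j=0$, this is the hypothesis on $\theta$. Let $j>0$. Then $(*)_{j,s_j}$ follows from $(*)_{j-1,s_j}$, since $c_j\overline d$ is an $s_j$-sequence whenever $\overline d$ is. Suppose $(*)_{j,u}$ fails for a sequence $\overline d$ of length $k$. Given $n$, take $(b_\eta)_{\eta\in2^{\leq n}}$ from Lemma~\ref{lem:reliable}(2) for $s_j$ and $u$. Choose $c_j,\dots,c_1$ as in the statement, with the whole tree in place of $\overline d$. For the formulas
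\[
\theta(x;b_\eta)\wedge\bigwedge_{1\le i\leq j}\theta(x;c_i),
\]
combs are consistent by $(*)_{j,s_j}$, and chains of length $k$ are inconsistent. These are instances of one formula, independent of $n$. By compactness, $T$ has $\CTP$, a contradiction.
\end{proof}

\section{Syntax}\label{sec:syntax}

\subsection{Grafted combs}

We define finite trees $W_n$, each with three \emph{kinds} of distinguished nonempty sequences: \emph{paths}, \emph{combs}, and \emph{threads}. Every sequence of length one is of all three kinds.

The tree $W_0$ is a single node. The tree $W_{n+1}$ consists of a root and, above it, disjoint copies of $W_n$, called its \emph{pieces}: two copies $W^0$ and $W^1$, and one copy $W^\rho$ for each comb $\rho$ of $W_n$. We think of $W^\rho$ as grafted onto the copy of $\rho$ in $W^0$. A sequence lying in one piece has the kinds that it has in $W_n$. The other distinguished sequences are as follows.
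\begin{itemize}
\item The root, followed by a path in any piece, is a path.
\item Any node of $W^0$, followed by a comb in $W^1$, is a comb.
\item Any node of the copy of $\rho$ in $W^0$, followed by a thread in $W^\rho$, is a thread.
\end{itemize}
By induction, the paths are the increasing chains, each kind is closed under nonempty subsequences, and $W_n$ has a comb of length $n+1$.

\begin{defn}
A formula $\varphi(x;y)$ has the \emph{$k$-grafted comb tree property} ($k$-$\GCTP$) if for every $n<\omega$ there are tuples $(a_w)_{w\in W_n}$ such that:
\begin{itemize}
\item For every thread $(w_1,\dots,w_m)$, $\{\varphi(x;a_{w_i}):1\le i\leq m\}$ is consistent.
\item For every path $(w_1,\dots,w_k)$, $\{\varphi(x;a_{w_i}):1\le i\leq k\}$ is inconsistent.
\end{itemize}
A theory has $\GCTP$ if some formula has $k$-$\GCTP$ for some $k$, and it is $\NGCTP$ otherwise.
\end{defn}

Nothing is required of the combs, whose only role is to index the grafts. The tuples $a_w$ need not be distinct. We call a family $(a_w)_{w\in W_n}$ a \emph{labeling} of $W_n$.

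\begin{lem}\label{lem:ctp}
If $\varphi$ has $k$-$\CTP$, then it has $k$-$\GCTP$, witnessed by labelings in which the combs are also consistent.
\end{lem}

\begin{proof}
Define maps $W_n\to2^{\leq n}$ by recursion. Send the root to $\langle\rangle$, send $W^0$ into the cone above $\langle0\rangle$, and send all the other pieces into the cone above $\langle1\rangle$, using the previous map on each piece. Paths go to strictly increasing chains, while combs and threads go to combs. Now pull back a witness to $k$-$\CTP$.
\end{proof}

\subsection{A partition lemma}

A \emph{morphism} $W_n\to W_N$ is a map, not necessarily injective, which sends sequences of each kind to sequences of the same kind. The inclusion of a piece is a morphism, so there are morphisms $W_n\to W_N$ for all $n\leq N$.

Morphisms can be \emph{glued}. Suppose we have morphisms $e_0,e_1\colon W_n\to W_N$ and, for each comb $\rho$ of $W_n$, a morphism $e_\rho\colon W_n\to W_N$. We obtain a morphism $W_{n+1}\to W_{N+1}$ by sending the root to the root, $W^i$ into $W^i$ by $e_i$ for $i<2$, and $W^\rho$ into $W^{e_0(\rho)}$ by $e_\rho$.

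Given a coloring of the combs of length $m$ in $W_N$, we say that a morphism $W_n\to W_N$ \emph{has color $i$} if the image of every comb of length $m$ has color $i$.

\begin{lem}\label{lem:ramsey}
For all $m,c\geq1$ and all $n$, there is $N$ such that, for every $c$-coloring of the combs of length $m$ in $W_N$, some morphism $W_n\to W_N$ has a single color.
\end{lem}

\begin{proof}
We argue by induction on $m$. By iteration, it suffices to treat two colors. We show, by induction on $n_0+n_1$, that for all sufficiently large $N$, every $2$-coloring admits a morphism $W_{n_i}\to W_N$ of color $i$ for some $i<2$. Suppose $n_0=0$. If $m>1$, then any morphism from $W_0$ has color $0$. If $m=1$, then any $N\geq n_1$ works. The case $n_1=0$ is symmetric.

Now let $n_0,n_1>0$, and let $K$ work for both $(n_0-1,n_1)$ and $(n_0,n_1-1)$. Let $N\geq K$ be large, and suppose a coloring of $W_{N+1}$ admits no morphism from $W_{n_i}$ of color $i$, for either $i$. Pulling back the coloring and using the choice of $K$, we get:
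\begin{quote}
$(**)$ For each morphism $e\colon W_K\to W_{N+1}$ and \emph{each} $i<2$, there is a morphism $e'\colon W_{n_i-1}\to W_K$ such that $e\circ e'$ has color $i$.
\end{quote}
In particular, every piece receives morphisms from $W_{n_i-1}$ of color $i$, for both $i$. If $m=1$, let $i$ be the color of the root. Gluing gives a morphism from $W_{n_i}$ of color $i$, a contradiction.

Suppose $m>1$. By the case $m=1$, choose $K'$ such that every $2$-coloring of the nodes of $W_{K'}$ admits a morphism from $W_K$ of a single color. Taking $N\geq K'$, fix a morphism $h\colon W_{K'}\to W^0$. Color each comb $\overline v$ of length $m-1$ in $W^1$ by the function which sends $w\in W_{K'}$ to the color of $h(w)\cat\overline v$. The number of colors does not depend on $N$. So for large $N$, the induction hypothesis on $m$ gives a morphism $e_1\colon W_K\to W^1$ of a single color. By the choice of $K'$, there are then a morphism $e_0\colon W_K\to W^0$ and $i<2$ such that $e_0(w)\cat e_1(\overline v)$ has color $i$ for all nodes $w$ and all combs $\overline v$ of length $m-1$ in $W_K$.

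Apply $(**)$ with this $i$ to $e_0$, to $e_1$, and to a morphism into each graft, and glue the results. A comb of length $m$ in $W_{n_i}$ either lies in one piece or consists of a node of $W^0$ followed by a comb in $W^1$. In both cases its image has color $i$, again a contradiction.
\end{proof}

\section{The Characterization}\label{sec:char}

\begin{thm}\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item $T$ is $\NGCTP$.
\item $T$ satisfies New Kim's Lemma.
\end{enumerate}
\end{thm}

\subsection{From types to trees}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $(1)\Rightarrow(2)$]
Suppose New Kim's Lemma fails. We show that $T$ has $\GCTP$. By Lemma~\ref{lem:ctp}, we may assume that $T$ is $\NCTP$.

There are a model $M$, a formula $\varphi(x;b)$, and $M$-invariant types $p$ and $q$ extending $\tp(b/M)$ such that $p$ is Kim-strict and $\varphi(x;b)$ divides along $q$ but not along $p$. Let $\R$ be given by Lemma~\ref{lem:reliable}. For each $n$, we construct a labeling of $W_n$ by realizations of $\tp(b/M)$ in which paths index $q$-sequences, combs index $\R$-sequences, and threads index $p$-sequences. This gives $k$-$\GCTP$, where $k$ is the length of a $q$-sequence on which $\varphi$ is inconsistent.

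Label $W_0$ by $b$. Suppose $B$ is a suitable labeling of $W_n$, regarded as a finite tuple. Label $W^1$ by $B$. Choose $r\in\R$ extending $\tp(B/M)$, and label $W^0$ by a realization $(a_w)_{w\in W_n}$ of $r|_{MB}$. Each $a_w$ realizes the restriction to $MB$ of a member of $\R$. So the new combs index $\R$-sequences.

Next, let $b'\models p|_{MB}$ and $\pi(X;y)=\tp(Bb'/M)$. Since $p$ is Kim-strict, no formula in $\pi(X;b')$ Kim-divides over $M$. Let $\rho$ be a comb of $W_n$. Then $(a_w)_{w\in\rho}$ is an $\R$-sequence in $\tp(b'/M)$. By Lemma~\ref{lem:mixed} and compactness, $\bigcup_{w\in\rho}\pi(X;a_w)$ has a realization $B_\rho$, which we use to label $W^\rho$. We have $B_\rho\equiv_MB$ and, by invariance, $a_w\models p|_{MB_\rho}$ for each $w\in\rho$. So the new threads index $p$-sequences.

Finally, label the root by a realization of $q$ over $M$ and all the other labels. The new paths index $q$-sequences. Each piece is labeled by an $M$-conjugate of $B$, so the sequences inside the pieces also behave as required.
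\end{proof}

\subsection{From trees to types}\label{sec:converse}

Fix a finite tuple of variables $y$. A \emph{condition} of length $m\geq1$ is a pair $(\kappa,\chi)$, where $\kappa\in\{\pa,\co,\thr\}$ and $\chi(y_1,\dots,y_m)$ is a formula with parameters. A labeling $(a_w)_{w\in W_n}$ \emph{satisfies} the condition if $\chi(a_{w_1},\dots,a_{w_m})$ holds for every sequence $(w_1,\dots,w_m)$ of kind $\kappa$. When $m=1$, the kind is irrelevant, and we identify all three conditions with $\chi(y)$.

A small set $\Phi$ of conditions is \emph{realizable} if, for every $n$, some labeling of $W_n$ satisfies all of $\Phi$. Satisfaction is preserved under pulling back along morphisms. By compactness, the union of a small chain of realizable sets is realizable. Lemma~\ref{lem:ramsey} gives:
\begin{equation}\label{eq:decide}
\begin{gathered}
\text{If $\Phi$ is realizable, then for every $\chi$, one of}\\
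\text{$\Phi\cup\{(\co,\chi)\}$ and $\Phi\cup\{(\co,\neg\chi)\}$ is realizable.}
\end{gathered}
\end{equation}
For a family $A$ of tuples, let
\[
\Phi[\kappa,A]=\{(\kappa,\chi(a,y_1,\dots,y_m)) : a\in A,\ m\geq1,\ (\kappa,\chi(y_0,y_1,\dots,y_m))\in\Phi\}.
\]
These conditions say that a sequence of kind $\kappa$ still satisfies $\Phi$ when a member of $A$ is put in front of it.

\begin{lem}\label{lem:steps}
Suppose $\Phi$ is realizable and $n<\omega$. For each kind $\kappa$, there is a finite family $A^\kappa$ such that $\Phi\cup\Phi[\kappa,A^\kappa]$ is realizable and:
\begin{enumerate}
\item $A^{\pa}$ is a single tuple, which satisfies the conditions of length one in $\Phi$.
\item $A^{\co}$ is a labeling of $W_n$ satisfying $\Phi$.
\item $A^{\thr}$ is a sequence of length $n+1$, each of whose nonempty subsequences satisfies the \emph{comb} conditions of its length in $\Phi$.
\end{enumerate}
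\end{lem}

\begin{proof}
For $N\geq n$, take a labeling of $W_{N+1}$ satisfying $\Phi$. Let $A^{\pa}$ be the label of the root. Let $A^{\co}$ be the pullback of the labeling along a morphism $W_n\to W^0$. Let $A^{\thr}$ list the labels in $W^0$ of a comb $\rho$ of length $n+1$. Then (1)--(3) hold. The labeling of $W^1$ satisfies $\Phi\cup\Phi[\kappa,A^\kappa]$ for $\kappa=\pa,\co$, and that of $W^\rho$ satisfies it for $\kappa=\thr$. Since $N$ is arbitrary, compactness gives families $A^\kappa$ which work for all $N$ at once.
\end{proof}

\begin{prop}\label{prop:construct}
Suppose $\Phi$ is realizable. There are a model $M$ containing its parameters and coheirs $q$, $s$, and $p$ over $M$ with $q|_M=s|_M=p|_M$ such that:
\begin{enumerate}
\item The $q$-sequences, $s$-sequences, and $p$-sequences satisfy, respectively, the path, comb, and thread conditions of their length in $\Phi$.
\item $s$ is an heir-coheir.
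\item If $\psi(x;y)\in L(M)$ and $\psi(c;y)\in p$ for some $c$, then $\psi(x;b)$ does not divide along $s$, for $b\models s|_M$.
\end{enumerate}
\end{prop}

\begin{proof}
We build increasing chains of models $M_n$ and realizable sets $\Phi_n$, with $\Phi_0=\Phi$ and with the parameters of $\Phi_n$ in $M_n$. Given $M_n$ and $\Phi_n$, we enlarge $\Phi_n$ in three steps, keeping it realizable.
\begin{enumerate}[(a)]
\item Apply Lemma~\ref{lem:steps} three times in succession. This gives families $A_n^\kappa$ which satisfy (1)--(3) of that lemma for $\Phi_n$, and a realizable set containing $\Phi_n$ and all three sets $\Phi_n[\kappa,A_n^\kappa]$.
\item Using \eqref{eq:decide}, add $(\co,\chi)$ or $(\co,\neg\chi)$ for each $\chi(y_1,\dots,y_m)\in L(M_n)$.
\item Run through the formulas $\psi(y;z)\in L(M_n)$. For each, if some condition $\psi(y;c)$ with $c\in\monster^z$ can be added while keeping the set realizable, add one.
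\end{enumerate}
Call the result $\Phi_{n+1}$, and choose $M_{n+1}\supseteq M_n$ containing its parameters and the families $A^\kappa_n$. Let $M=\bigcup_nM_n$ and $\Phi_\omega=\bigcup_n\Phi_n$.

\medskip

We now choose three ultrafilters on $M^y$. For $X\subseteq M^y$, say that:
\begin{itemize}
\item $X$ is \emph{$\pa$-large} if it contains $A_n^{\pa}$ for infinitely many $n$.
\item $X$ is \emph{$\co$-large} if, for each $K$, there are infinitely many $n$ such that the pullback of $A_n^{\co}$ along some morphism $W_K\to W_n$ has all its labels in $X$.
\item $X$ is \emph{$\thr$-large} if, for each $K$, there are infinitely many $n$ such that at least $K$ terms of $A^{\thr}_n$ lie in $X$.
\end{itemize}
In each case, the sets which are not large form a proper ideal. For combs this follows from Lemma~\ref{lem:ramsey} with $m=1$, and otherwise from the pigeonhole principle. Let $\D_\kappa$ be an ultrafilter consisting of $\kappa$-large sets. It contains every tail $\bigcup_{n\geq j}A^\kappa_n$, since the complement of a tail is not large. Put
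\[
q=\Av(\D_{\pa}),\qquad s=\Av(\D_{\co}),\qquad p=\Av(\D_{\thr}).
\]

We prove (1) for $\Phi_\omega$, by induction on the length $m$ of the condition. Let $(\kappa,\chi)\in\Phi_j$, and let $(b_1,\dots,b_m)$ be an $\Av(\D_\kappa)$-sequence. We claim that $\chi(a,b_2,\dots,b_m)$ holds for all $n\geq j$ and $a\in A_n^\kappa$. If $m=1$, this holds by the choice of $A^\kappa_n$. If $m>1$, then $(\kappa,\chi(a,y_2,\dots,y_m))\in\Phi_{n+1}$ by (a), and the induction hypothesis applies. So $\chi(M,b_2,\dots,b_m)$ contains a tail and belongs to $\D_\kappa$. Hence $\chi(b_1,\dots,b_m)$ holds.

By (b), the conditions of length one in $\Phi_\omega$ form a complete type over $M$. By (1), this type is the restriction to $M$ of each of $q$, $s$, and $p$.

For (2), suppose $\psi(y;c)\in s$, with $\psi(y;z)\in L(M_j)$. Then $\psi(M;c)$ is $\co$-large, and $A_n^{\co}$ satisfies $\Phi_{j+1}$ for all $n>j$. The pullbacks in the definition of largeness show that $\Phi_{j+1}\cup\{\psi(y;c)\}$ is realizable. So in step (c) of stage $j$ we added some condition $\psi(y;c')$. Then $c'$ is in $M$, and $\psi(y;c')\in s$ by (1).

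For (3), suppose $\psi(x;b)$ divides along $s$. Then for some $m$, the formula
\[
\chi(y_1,\dots,y_m)=\neg\exists x\bigwedge_{1\le i\leq m}\psi(x;y_i)
\]
holds of $s$-sequences. By (b) and (1), $(\co,\chi)\in\Phi_j$ for some $j$. So for $n\geq j$, every subsequence of $A_n^{\thr}$ of length $m$ satisfies $\chi$. For any $c$, therefore, fewer than $m$ terms of $A^{\thr}_n$ satisfy $\psi(c;y)$. Thus $\psi(c;M)$ is not $\thr$-large, and $\psi(c;y)\notin p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $(2)\Rightarrow(1)$]
Suppose $T$ satisfies New Kim's Lemma and $\varphi(x;y)$ has $k$-$\GCTP$. Let $\Phi$ consist of the conditions
\[
\Big(\pa,\ \neg\exists x\bigwedge_{1\le i\leq k}\varphi(x;y_i)\Big)\quad\text{and}\quad\Big(\thr,\ \exists x\bigwedge_{1\le i\leq m}\varphi(x;y_i)\Big)\text{ for all }m\geq1.
\]
Then $\Phi$ is realizable. Take $M$, $q$, $s$, and $p$ from Proposition~\ref{prop:construct}. For $b\models p|_M$, the formula $\varphi(x;b)$ divides along $q$ and not along $p$. So we reach a contradiction once we show that $p$ is Kim-strict.

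Suppose not. Then there are a tuple $c$, a realization $b\models p|_{Mc}$, and $\psi(x;y)\in L(M)$ such that $\psi(c;b)$ holds and $\psi(x;b)$ Kim-forks over $M$. By Fact~\ref{fact:fork}, $\psi(x;b)$ Kim-divides over $M$. The heir-coheir $s$ is Kim-strict, so by New Kim's Lemma, $\psi(x;b)$ divides along $s$. But $\psi(c;y)\in p$, which contradicts Proposition~\ref{prop:construct}(3).
\end{proof}

A property of formulas is \emph{definable by patterns} \cite[Definition 6.2]{KR} if it asserts that the formula exhibits each member of a fixed family of finite patterns of consistency and inconsistency. For each $k$, the property $k$-$\GCTP$ has this form. So Theorem~\ref{thm:main} answers \cite[Question 6.3]{KR} affirmatively, with the same proviso as for $\BTP$: the integer $k$ is allowed to vary. The next corollary is not apparent from the definition of New Kim's Lemma, since Kim-strictness refers to all formulas of the language.

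\begin{cor}
If $T$ satisfies New Kim's Lemma, then so does every theory interpretable in $T$. Moreover, $T$ satisfies New Kim's Lemma if and only if all its reducts to finite sublanguages do.
\end{cor}

\begin{proof}
A witness to $\GCTP$ involves a single formula, and it pulls back along an interpretation.
\end{proof}

The construction also recovers Hanson's theorem that $\CTP$ causes New Kim's Lemma to fail \cite[Corollary 1.9]{H1}. We will need it at the level of formulas.

\begin{cor}\label{cor:ctp}
If $\varphi(x;y)$ has $k$-$\CTP$, then New Kim's Lemma fails for $\varphi$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:ctp}, the conditions saying that paths of length $k$ are inconsistent and that combs are consistent form a realizable set. In Proposition~\ref{prop:construct}, $\varphi(x;b)$ then divides along $q$ but not along the heir-coheir $s$.
\end{proof}

\section{Examples}\label{sec:examples}

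\subsection{Parametrized linear orders and $\BTP$}

A right-veering sequence can move to a sibling or strictly upward, as in the reformulation of $\BTP$ in \cite[Lemma 4.2]{AK26}. The two kinds of move can be made inconsistent for unrelated reasons.

\begin{thm}\label{thm:btp}
$T$ has $\BTP$ if and only if it has both $\TP_2$ and $\SOP_1$.
\end{thm}

\begin{proof}
One direction is Fact~\ref{fact:trees}(3). For the other, let $\theta(x;y)$ and $(a_{i,j})_{i,j<\omega}$ witness $\TP_2$, with $k$-inconsistent rows. By Fact~\ref{fact:trees}(1), let $\psi(x';y')$ and $(c_\sigma)_{\sigma\in2^{<\omega}}$ witness $\SOP_2$, with $x'$ disjoint from $x$. We show that $\theta(x;y)\wedge\psi(x';y')$ has $k$-$\BTP$. By compactness, it suffices to find parameters indexed by the nonempty nodes of $m^{<\omega}$, for each finite $m$.

Define maps $e$ and $h$ into $2^{<\omega}$ by $e(\langle\rangle)=\langle\rangle$ and
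\[
e(\eta\cat j)=e(\eta)\cat0^{m-j}\cat1,\qquad h(\eta\cat i)=e(\eta)\cat0^{m-i}.
\]
If $\nu$ properly extends $\eta\cat j$, then $e(\eta\cat j)\trianglelefteq h(\nu)$. For such $\nu$, it follows that $h(\eta\cat i)\trianglelefteq h(\nu)$ if $j\leq i$, while $h(\eta\cat i)$ and $h(\nu)$ are incomparable if $j>i$. Assign to the node $\eta\cat i$ the parameters $(a_{|\eta|,i},c_{h(\eta\cat i)})$.

Along a left-leaning sequence, the lengths strictly increase and the values of $h$ form a chain. So the instances of $\theta$ are consistent, as are those of $\psi$, and they have disjoint variables.

Now take $k$ terms of a right-veering sequence, the first being $\eta\cat i$. By induction along the sequence, each later term extends or equals $\eta\cat j$ for some $j>i$. If one of these extensions is proper, two instances of $\psi$ are inconsistent. Otherwise, the terms are $k$ distinct siblings, and the instances of $\theta$ are inconsistent.
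\end{proof}

Let $\DLO_p$ be the theory of the Fra\"iss\'e limit of the finite structures carrying a linear order $<_z$ on one sort for each element $z$ of a second sort.

\begin{cor}
$\DLO_p$ is $\NGCTP$ and has $\BTP$. In particular, New Kim's Lemma does not imply $\NBTP$.
\end{cor}

\begin{proof}
$\DLO_p$ satisfies New Kim's Lemma by \cite[Theorem 4.4]{KR}, so it is $\NGCTP$. It defines a dense linear order, so it has $\SOP_1$. The formula $y<_zx<_zy'$ has $\TP_2$: use a different order for each row, and disjoint intervals within a row. Now apply Theorem~\ref{thm:btp}.
\end{proof}

\subsection{Non-example: a tree with generic functions}

A \emph{meet-tree} is a meet-semilattice in which the elements below any given element are linearly ordered. The finite meet-trees form a Fra\"iss\'e class with disjoint amalgamation. The theory $\DT$ of its limit, the dense meet-tree, is $\NIP$ and has quantifier elimination (see \cite[Section 2.3]{Simon}). By disjoint amalgamation, definable closure in $\DT$ is closure under meets. We will use two observations.
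\begin{enumerate}[(T1)]
\item If $a\wedge e<a\wedge e'$, then $a\wedge e=e\wedge e'$. So adjoining a node $a$ to a meet-closed set adds at most one further node, which has the form $a\wedge e$.
\item Suppose $C$ is a meet-closed set containing a model $M$ of $\DT$, and a tuple $a$ realizes a global $M$-invariant type in an extension of the monster. Then the tree generated by $Ca$ meets the monster exactly in $C$. Indeed, by invariance, any node in the intersection is fixed by all automorphisms over $C$.
\end{enumerate}

Consider structures with three sorts $V$, $P$, and $\Lambda$, where $(V,\wedge)$ is a meet-tree and the only other symbol is a function $f\colon P\times V\to\Lambda$. The finite ones form a uniformly locally finite Fra\"iss\'e class: amalgamate each sort disjointly, and give new values to $f$ on new pairs. Let $\Tf$ be the theory of the limit. It is $\aleph_0$-categorical with quantifier elimination, and its reduct to $V$ is $\DT$. We write $\langle A\rangle$ for the substructure generated by $A$, and $A_V$, $A_P$, $A_\Lambda$ for the parts of $A$ in each sort.

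\begin{prop}\label{prop:hasctp}
$\Tf$ has $2$-$\CTP$.
\end{prop}

\begin{proof}
Embed $2^{<\omega}$ in $V$ as a meet-tree $(e_\eta)$, and choose distinct $\lambda_\eta\in\Lambda$. Consider the formulas
\[
x\wedge e_\eta<e_\eta\quad\text{and}\quad f(x',x\wedge e_\eta)=\lambda_\eta
\]
in the variables $x\in V$ and $x'\in P$. If $\eta\vartriangleleft\nu$ and $x\wedge e_\eta<e_\eta$, then $x\wedge e_\nu=x\wedge e_\eta$. So chains are $2$-inconsistent. Given a comb $(\eta_1,\dots,\eta_m)$, choose $x<e_{\eta_m}$ strictly above $e_{\eta_i}\wedge e_{\eta_m}$ for all $i<m$. The nodes $x\wedge e_{\eta_i}$ are distinct, and $x\wedge e_{\eta_i}<e_{\eta_i}$ for each $i$. So a suitable $x'$ exists by genericity.
\end{proof}

This argument uses one variable for the node and another for the function. We show that both are needed, following the scheme used for the examples in \cite[Section 4]{KR}. Fix $M\models\Tf$ and a finite tuple $b$, and put $B=\langle Mb\rangle$. For a Morley sequence $(b_i)_{i<\omega}$ for an $M$-invariant extension of $\tp(b/M)$, put $B_i=\langle Mb_i\rangle$. By invariance, $B_i\cap B_j=M$ for $i\neq j$.

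\begin{lem}\label{lem:lift}
Let $r$ be a global $M_V$-invariant type of $\DT$ extending $\tp_{\DT}(b_V/M_V)$. There is a global $M$-invariant type $\widehat r\supseteq r\cup\tp(b/M)$ whose Morley sequences have the following property. If $j<2$, $g\in M_P$, and $v\in\langle B_0B_1\rangle_V\setminus B_j$, then $f(g,v)\notin B_j\setminus M$.
\end{lem}

\begin{proof}
Realize $r$ by $b'_V$ in an extension of $\monster_V$. By (T2), we can extend the tree generated by $M_Vb'_V$ to a copy $B'=\langle Mb'\rangle$ of $B$ over $M$ with $B'\cap\monster=M$. Close $\monster_V\cup B'_V$ under meets. Give $f$ new, pairwise distinct values on all pairs which lie neither in $\monster$ nor in $B'$. By quantifier elimination, this determines a global type $\widehat r$ for $b'$. It is $M$-invariant, because $r$ is invariant and the construction is canonical.

To check the property, we may take $B_0\subseteq\monster$ and $B_1=B'$. If $v\in B_{1-j}$, then $f(g,v)\in B_{1-j}$, which is disjoint from $B_j\setminus M$. Otherwise $v\notin B_0\cup B'$. Then $v\notin\monster$ by (T2), so $f(g,v)$ is one of the new values.
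\end{proof}

Say that a node $a$ \emph{reads a label of $B$} if there are $g\in M_P$ and $e\in B_V$ such that $a\wedge e\notin B$ and $f(g,a\wedge e)\in B\setminus M$.

\begin{lem}\label{lem:necessary}
Suppose $c\ind^K_Mb$.
\begin{enumerate}
\item $c_V\ind^f_{M_V}b_V$ in $\DT$.
\item If $c$ is a single node, then $c$ does not read a label of $B$.
\end{enumerate}
\end{lem}

\begin{proof}
If (1) fails, then by Fact~\ref{fact:nip}, some formula in $\tp_\DT(c_V/M_Vb_V)$ divides along an invariant type $r$ of $\DT$. It then divides along $\widehat r$, a contradiction.

For (2), suppose $c\wedge e\notin B$ and $f(g,c\wedge e)=\lambda\in B\setminus M$. Take a Morley sequence $(b_i)$ for any type $\widehat r$ as in Lemma~\ref{lem:lift}. Since $c\ind^K_Mb$, there is $c'$ with $c'b_i\equiv_Mcb$ for all $i$. Let $e_i,\lambda_i\in B_i$ correspond to $e,\lambda$. As $\lambda_0\neq\lambda_1$, we have $c'\wedge e_0\neq c'\wedge e_1$. By (T1), $e_0\wedge e_1=c'\wedge e_j$ for some $j<2$. This node is not in $B_j$, and $f(g,e_0\wedge e_1)=\lambda_j$, contradicting Lemma~\ref{lem:lift}.
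\end{proof}

\begin{lem}\label{lem:sufficient}
Let $a$ be a single element with $\langle Ma\rangle\cap B=M$. If $a\in V$, assume also that $a\ind^f_{M_V}B_V$ in $\DT$ and that $a$ does not read a label of $B$. Then no formula in $\tp(a/Mb)$ Kim-divides over $M$.
\end{lem}

\begin{proof}
We may assume $a\notin M$, so that $a\notin B$. Let $(b_i)_{i<\omega}$ be a Morley sequence for an $M$-invariant extension of $\tp(b/M)$. Put $C=\langle\bigcup_iB_i\rangle$ and $D=\langle Ba\rangle$. By quantifier elimination, it suffices to find a structure $E\supseteq C$ and embeddings $\iota_i\colon D\to E$ which extend the natural isomorphisms $B\to B_i$ and all send $a$ to the same element $a'$.

In the sorts $P$ and $\Lambda$, adjoin to $C$ a single copy of the elements of $D\setminus B$, and use it for every $\iota_i$. If $a\notin V$, let $E_V=C_V$. If $a\in V$, use Fact~\ref{fact:nip} to extend $\tp_\DT(a/B_V)$ to a global $M_V$-invariant type. Let $a'$ realize it, and let $E_V$ be the tree generated by $C_Va'$. By invariance, $a\mapsto a'$ extends each isomorphism $B_V\to(B_i)_V$ to an embedding of $D_V$. By (T2), in all cases $\iota_i$ maps $D\setminus B$ outside $C$.

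It remains to define $f$ on $E$. Each $\iota_i$ prescribes its values on $\iota_i(D)$. These agree with the values in $C$, since only elements of $B$ are mapped into $C$. Suppose that $\iota_i(g,v)=\iota_j(g',v')$ with $i\neq j$, and that this pair is not in $C$. The set $D\setminus B$ meets at most one of the sorts $P$ and $V$. So one coordinate of the pair lies in $B_i\cap B_j=M$, and there are two cases.
\begin{itemize}
\item $a\in P$. Then $g=g'=a$ and $v=v'\in M$.
\item $a\in V$. Then $g=g'\in M$ and $v,v'\in D_V\setminus B$. By (T1), this set contains at most one node other than $a$. Only $a$ is mapped to $a'$, so $v=v'$.
\end{itemize}
In both cases, either $f(g,v)\in\langle Ma\rangle$, or $g\in M_P$ and $v=a\wedge e\notin B$ for some $e\in B_V$. So the hypotheses give $f(g,v)\notin B\setminus M$. On such elements of $D_\Lambda$, the maps $\iota_i$ and $\iota_j$ agree. Thus the prescriptions are compatible, and we may give $f$ new values on all remaining pairs.
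\end{proof}

\begin{thm}\label{thm:example}
In $\Tf$, New Kim's Lemma holds for every formula $\varphi(x;y)$ with $x$ a single variable, and no such formula has $\CTP$. The theory $\Tf$ is $\NATP$, has $\CTP$, and does not satisfy New Kim's Lemma.
\end{thm}

\begin{proof}
Let $x$ be a single variable. Let $(b_i)_{i<\omega}$ be a Morley sequence for a Kim-strict $M$-invariant type $p$, and suppose $a$ realizes $\{\varphi(x;b_i):i<\omega\}$. By Ramsey's theorem and compactness, we may assume that $(b_i)$ is indiscernible over $Ma$. We check the hypotheses of Lemma~\ref{lem:sufficient} for $a$ and $B_0$. It will follow that $\varphi(x;b_0)$ does not Kim-divide over $M$.

By indiscernibility, any element of $\langle Ma\rangle\cap B_0$ also lies in $B_1$, and hence in $M$. Now suppose $a\in V$. For any finite tuple $c$ and any $b\models p|_{Mc}$, we have both $b\ind^K_Mc$ and $c\ind^K_Mb$. By Lemma~\ref{lem:necessary}(1) and Fact~\ref{fact:nip}, the $\DT$-type of the $V$-coordinates of $p$ is therefore a strict $M_V$-invariant type. The sequence $((b_i)_V)_{i<\omega}$ is a Morley sequence for it which is indiscernible over $M_Va$. By Fact~\ref{fact:nip} again, $a\ind^f_{M_V}(B_0)_V$ in $\DT$.

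Suppose $a$ reads a label of $B_0$. By indiscernibility, there are $g\in M_P$ and corresponding elements $e_i,\lambda_i\in B_i$ such that $a\wedge e_i\notin B_i$ and $f(g,a\wedge e_i)=\lambda_i\notin M$. As before, $\lambda_0\neq\lambda_1$ gives $e_0\wedge e_1=a\wedge e_j$ for some $j<2$. So $e_{1-j}$ reads a label of $B_j$. But $e_0\ind^K_Mb_1$ by Kim-strictness, and $e_1\ind^K_Mb_0$ by invariance. This contradicts Lemma~\ref{lem:necessary}(2).

Thus New Kim's Lemma holds for $\varphi$. The argument applies equally if we view the sorts as predicates partitioning a single sort. By Corollary~\ref{cor:ctp}, no formula in one free variable has $\CTP$, so none has $\ATP$. By Fact~\ref{fact:trees}(2), $\Tf$ is $\NATP$. The remaining assertions follow from Proposition~\ref{prop:hasctp} and Corollary~\ref{cor:ctp}.
\end{proof}

\section{Questions}\label{sec:questions}

Kruckman and Ramsey asked whether New Kim's Lemma is equivalent to any of $\NATP$, $\NBTP$, and $\NCTP$ \cite[Question 6.1]{KR}. Section~\ref{sec:examples} rules out the first two. We have not settled the third, but Theorem~\ref{thm:main} turns it into a question about patterns alone.

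\begin{quest}
Does every theory with $\GCTP$ have $\CTP$?
\end{quest}

The standard way to lower a degree of inconsistency is to pass to conjunctions. For New Kim's Lemma, this replaces $p$ by a Morley product of copies of $p$, which we do not know to be Kim-strict. The analogue of the next question for $\CTP$ is \cite[Question 1.10]{H1}.

\begin{quest}
Does every theory with $\GCTP$ have $2$-$\GCTP$?
\end{quest}

Finally, Lemma~\ref{lem:mixed} shows that, in an $\NCTP$ theory, a formula which does not Kim-divide remains consistent along certain sequences which are not indiscernible. It does not say that the resulting conjunction fails to Kim-divide. That is the issue in the chain condition of \cite[Question 6.8]{KR}, which can now be approached syntactically.

\begin{quest}
Suppose $T$ is $\NGCTP$, $\varphi(x;b)$ does not Kim-divide over $M$, and $(b_0,b_1)$ begins a Morley sequence for an $M$-invariant extension of $\tp(b/M)$. Can $\varphi(x;b_0)\wedge\varphi(x;b_1)$ Kim-divide over $M$?
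\end{quest}

\end{document}
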